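# Intersections of Schubert cells without vanishing lattices

Claude

*Autonomous unpublished manuscript*

## §1. Introduction and results

In this note we give a short elementary proof of the theorem of B. Shapiro, M. Shapiro and A. Vainshtein [SSV2] that counts the connected components of the intersection of two opposite big cells in the real flag manifold.

We begin with the topological problem. Let $U^{n+1}$ be the set of real unipotent upper triangular matrices of order $n+1$ in which, for each $i=1,\dots,n$, the minor in the top $i$ rows and the rightmost $i$ columns is nonzero. This is a model for the intersection of two open opposite Schubert cells in the flag manifold of $SL_{n+1}(\mathbb R)$. Write $\sharp_{n+1}$ for the number of its connected components.

The earlier paper [SSV1] turns the problem into a finite one. Let $T^n(\mathbb F_2)$ be the space of upper triangular $n\times n$ matrices $M=(m_{ij})$ over $\mathbb F_2$. For $1\le i\le j\le n-1$, let $g_{ij}$ be the linear map that adds $m_{ij}+m_{i+1,j+1}$ to the entries in positions $(i,j)$, $(i,j+1)$, $(i+1,j)$ and $(i+1,j+1)$, omitting $(i+1,j)$ when $i=j$. These maps generate a group $\mathfrak G_n$, whose action on $T^n(\mathbb F_2)$ is known as the *first $\mathfrak G_n$-action*.

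**Proposition** (Main Theorem of [SSV1]). *The first $\mathfrak G_n$-action has exactly $\sharp_{n+1}$ orbits.*

As in [SSV2], this translation is our starting point, and it is the only result we quote. The count itself was left as a conjecture in [SSV1].

**Main Theorem** ([SSV2]). *For every $n\ge5$ the first $\mathfrak G_n$-action has $3\cdot2^n$ orbits. Equivalently, $\sharp_{n+1}=3\cdot 2^n$.*

The proof in [SSV2] passes to a quotient action and then to its dual. There it applies Janssen's theory of skew-symmetric vanishing lattices [Ja] and Arf's classification of quadratic forms. It then lifts the orbits back, treating even and odd $n$ separately.

The closest earlier work, and the simplest previous proof we know, is by the same authors with Zelevinsky [SSVZ, §6]. They consider transvections indexed by any connected graph with an induced $E_6$. They show that each coset of the span of the transvection directions contains two nontrivial orbits, separated by a quadratic function. We take from them this formulation and the idea of using $E_6$ to find points with a prescribed value of that function. Their proof of transitivity, however, still rests on Janssen's theory.

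There are two related approaches. Brown and Humphries [BH] reduce the graph to a tree in normal form; see [Se] and [GHZ] for later developments. Evenor [Ev], extending work of Reeder [Re], gives a direct argument for trees and the zero coset. The present problem needs a graph with many cycles, and all cosets.

Our contribution is an induction on the vertices of the graph that replaces this structure theory. It works because it treats all cosets at once. A coset is a cube, and its two opposite facets are cosets for a graph with one vertex fewer. It remains to find, for each value of the quadratic function, one suitable edge between the two facets (Lemma 3.3). The induction starts from $E_6$, which is done by hand.

The note is arranged as follows. In §2 we rewrite the action and state the description of its orbits. In §3 we carry out the induction for a general graph. In §4 we deduce the Main Theorem, and §5 contains two remarks.

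## §2. The first $\mathfrak G_n$-action and its orbits

### 2.1. The generators and the strata

Let $B=\{(i,j):1\le i\le j\le n-1\}$. For $b=(i,j)\in B$ put $t_b(M)=m_{ij}+m_{i+1,j+1}$. Let $e_b\in T^n(\mathbb F_2)$ have ones in those positions of $b+\{0,1\}^2$ that lie in the upper triangle, and zeros elsewhere. Then
$$g_b(x)=x+t_b(x)\,e_b. \tag{1}$$

As in [SSV2], let $\mathfrak H$ be the graph on $B$ in which $b$ and $c$ are adjacent when $b-c$ is one of $\pm(0,1)$, $\pm(1,0)$, $\pm(1,1)$. The matrix $e_c$ has a one in position $b$ exactly when $b-c\in\{0,1\}^2$. It has a one in position $b+(1,1)$ exactly when $c-b\in\{0,1\}^2$. Both conditions hold only for $b=c$. Hence
$$t_b(e_c)=1\quad\Longleftrightarrow\quad b\text{ and }c\text{ are adjacent}. \tag{2}$$

The $e_b$ are linearly independent, because the lexicographically first nonzero entry of $e_b$ is in position $b$. We call the cosets of their span *strata*. By (1), each stratum is a union of orbits.

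### 2.2. The quadratic invariant

Choose a base point $x_0$ in each stratum, and define an $\mathbb F_2$-valued function $Q$ by
$$Q\Bigl(x_0+\sum_{b\in B}u_be_b\Bigr)=\sum_{\text{edges }\{b,c\}}u_bu_c+\sum_{b\in B}\bigl(1+t_b(x_0)\bigr)u_b. \tag{3}$$
Changing one coordinate $u_b$ and using (2), we get
$$Q(x+e_b)=Q(x)+1+t_b(x). \tag{4}$$
Since $g_b$ moves $x$ only when $t_b(x)=1$, the function $Q$ is constant on orbits. Call an orbit *nontrivial* if it has more than one point.

**Theorem 2.1.** *Let $n\ge5$. Every stratum contains exactly two nontrivial orbits, one with $Q=0$ and one with $Q=1$.*

## §3. Some results about groups generated by transvections

In this section $\mathfrak H$ is any finite simple graph with vertex set $B$. The $e_b$ are linearly independent vectors in a finite-dimensional $\mathbb F_2$-space $V$, and the $t_b$ are linear forms on $V$ satisfying (2). We define the involutions $g_b$ by (1) and the invariant function $Q$ by (3), so that (4) holds.

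For $A\subseteq B$, let $W_A$ be the span of the $e_a$ with $a\in A$. An *$A$-face* is a coset of $W_A$ in $V$. An *$A$-orbit* is an orbit of the group generated by the $g_a$ with $a\in A$; it lies in a single $A$-face. A point $x$ is *$A$-fixed* if $t_a(x)=0$ for all $a\in A$, and *$A$-movable* otherwise.

For an $A$-face $F$ and $\varepsilon\in\mathbb F_2$ put
$$O_A(F,\varepsilon)=\{x\in F:\ x\text{ is }A\text{-movable and }Q(x)=\varepsilon\}.$$
This set is a union of $A$-orbits. We call $A$ *good* if every set $O_A(F,\varepsilon)$ is exactly one $A$-orbit, and in particular is nonempty.

**Theorem 3.1** (cf. [SSVZ, Theorem 6.2]). *If $\mathfrak H$ is connected and has the Dynkin diagram $E_6$ as an induced subgraph, then $B$ is good.*

### 3.1. The diagram $E_6$

Let $E=\{1,\dots,6\}\subseteq B$ induce the following graph.

$$\begin{matrix}1&-&2&-&3&-&4&-&5\\ &&&&|&&&&\\ &&&&6&&&&\end{matrix}$$

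The orbits in $W_E$ are well known. We find them by the moves of Reeder's puzzle; see [Re], [BE, §11] and [Ev].

**Lemma 3.2.** (i) *Every $E$-face contains exactly one $E$-fixed point.*

(ii) *The set $E$ is good.*

(iii) *The function $Q$ takes both values on every affine subspace of dimension at least $4$ of an $E$-face.*

*Proof.* Identify a subset $I\subseteq E$ with the vector $\sum_{a\in I}e_a\in W_E$. By (2), the generator $g_a$ adds or removes the vertex $a$ if $a$ has an odd number of neighbors in $I$, and otherwise does nothing. In particular, a leaf of the forest induced on $I$ can be removed. So every nonempty $I$ can be brought to a nonempty independent set, that is, one with no edges.

If two independent sets differ by replacing a vertex $a$ with a neighbor $b$, they lie in the same orbit: add $b$, then remove $a$. This connects all the singletons. It also connects the ten independent pairs,
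$$26\sim16\sim13\sim14\sim15\sim25\sim35\sim56\sim46,\qquad 14\sim24,$$
and the five independent triples,
$$135\sim156\sim146\sim246\sim256.$$
There are no larger independent sets, since the edges $12$, $36$, $45$ cover $E$. Finally, in $246$ we can add $3$ and then remove $2,4,6$. Thus every nonzero vector of $W_E$ lies in the $E$-orbit of $e_3$ or of $e_1+e_5$.

(i) Both of these vectors are moved by $g_2$, so $0$ is the only $E$-fixed point of $W_E$. The linear map $W_E\to\mathbb F_2^6$, $u\mapsto(t_a(u))_{a\in E}$, is therefore injective, hence bijective. It follows that the six forms $t_a$ have exactly one common zero in each coset of $W_E$.

(ii) Let $z$ be the $E$-fixed point of an $E$-face. Since $g_a(z+u)=z+g_a(u)$ for $a\in E$, every other point of the face lies in the $E$-orbit of $z+e_3$ or of $z+e_1+e_5$. By (4), the values of $Q$ at these two points are $Q(z)+1$ and $Q(z)$.

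(iii) Define a bilinear form on $W_E$ by $\langle e_a,u\rangle=t_a(u)$. It is nondegenerate by (i). By (3), for $u,u'\in W_E$ we have
$$Q(x+u+u')+Q(x+u)+Q(x+u')+Q(x)=\langle u,u'\rangle .$$
If $Q$ is constant on $x+L$ for a subspace $L\subseteq W_E$, then $L\subseteq L^\perp$. Since $\dim L^\perp=6-\dim L$, this forces $\dim L\le3$. ∎

### 3.2. Adding a vertex

**Lemma 3.3.** *Let $A\supseteq E$ be good, and let $v\in B\setminus A$ be adjacent to some $w\in A$. Then $A'=A\cup\{v\}$ is good.*

*Proof.* Fix $\varepsilon$ and an $A'$-face $F'$. It is the union of two $A$-faces $F$ and $F+e_v$. By assumption, the sets
$$O_0=O_A(F,\varepsilon),\qquad O_1=O_A(F+e_v,\varepsilon)$$
are $A$-orbits. Both are contained in $O_{A'}(F',\varepsilon)$.

First we show that every $y\in O_{A'}(F',\varepsilon)$ can be moved into $O_0\cup O_1$. If $y$ is $A$-movable, it is already there. Otherwise $t_v(y)=1$ and $t_w(y)=0$. Then $t_w(g_vy)=t_w(y+e_v)=1$, so $g_vy\in O_0\cup O_1$.

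It remains to join $O_0$ to $O_1$. Since $t_v(e_w)=1$, the form $t_v$ equals $1$ at some point of $F$. Let $F_0\subseteq F$ be the $E$-face through that point. Then
$$X=\{x\in F_0:\ t_v(x)=1\}$$
is an affine space of dimension at least $5$.

By Lemma 3.2(i), there are at most two points $x\in X$ for which $x$ or $x+e_v$ is $E$-fixed. Choose an affine hyperplane of $X$ containing them. Over $\mathbb F_2$ its complement in $X$ is again a hyperplane, and so has dimension at least $4$. By Lemma 3.2(iii), this complement contains a point $x$ with $Q(x)=\varepsilon$. Both $x$ and $g_vx=x+e_v$ are $E$-movable, hence $A$-movable. Therefore $x\in O_0$ and $g_vx\in O_1$. ∎

*Proof of Theorem 3.1.* The set $E$ is good by Lemma 3.2(ii). Since $\mathfrak H$ is connected, we can pass from $E$ to $B$ by adding one vertex at a time, each adjacent to a vertex already present. Apply Lemma 3.3 at each step. ∎

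## §4. Orbits of the first $\mathfrak G_n$-action

In this section we return to the graph of §2.1 and finish the count.

*Proof of Theorem 2.1.* The graph $\mathfrak H$ is connected: from any vertex, go up its column and then along the first row to $(1,1)$. For $n\ge5$ it contains the path
$$(1,1),\ (1,2),\ (2,3),\ (2,4),\ (1,4)$$
and the vertex $(3,3)$, which is adjacent to $(2,3)$. No other pair of these six vertices is adjacent, so they induce $E_6$. By Theorem 3.1 the set $B$ is good, which is the assertion. ∎

*Proof of the Main Theorem.* The span of the $e_b$ has codimension $\binom{n+1}2-\binom n2=n$, so there are $2^n$ strata. By Theorem 2.1 they contain $2\cdot2^n$ nontrivial orbits in all.

A matrix is fixed exactly when $m_{ij}=m_{i+1,j+1}$ for all $(i,j)\in B$, that is, when it is constant along each of its $n$ diagonals. This gives $2^n$ one-point orbits. The total is $3\cdot2^n$, and by the Proposition it equals $\sharp_{n+1}$. ∎

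## §5. Final remarks

**5.1.** Under the hypotheses of Theorem 3.1, the number of nontrivial orbits in $V$ is $2^{1+\dim V-|B|}$. Taking $t_b=\Omega(\cdot,e_b)$ for an alternating form $\Omega$ on $V$, we recover [SSVZ, Theorem 6.2]. The case $V=W_B$ is the orbit theorem of Janssen and of Brown and Humphries for graphs with an induced $E_6$. Thus the transitivity statement on which the earlier proofs depend is a special case of what §3 proves.

**5.2.** The results of [Ja] also identify the group generated by the transvections, and [SSV2] also tabulates the lengths of the orbits. Neither is part of the Main Theorem or needed for it, and we have not rederived them.

## References

[BE] M. Borovoi and Z. Evenor, *Real homogenous spaces, Galois cohomology, and Reeder puzzles*, arXiv:1406.4362.

[BH] R. Brown and S. P. Humphries, *Orbits under symplectic transvections II: the case $K=\mathbb F_2$*, Proc. London Math. Soc. (3) **52** (1986), 532–556.

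[Ev] Z. Evenor, *Solutions of Reeder's puzzle*, arXiv:1511.03069.

[GHZ] R. Gargiulo, P. Herringer and R. Zeier, *From Pauli strings to quantum dynamics: a unified characterization*, arXiv:2606.09773.

[Ja] W. A. M. Janssen, *Skew-symmetric vanishing lattices and their monodromy groups*, Math. Ann. **266** (1983), 115–133.

[Re] M. Reeder, *Level-two structure of simply-laced Coxeter groups*, J. Algebra **285** (2005), 29–57.

[Se] A. I. Seven, *Orbits of groups generated by transvections over $\mathbb F_2$*, J. Algebraic Combin. **21** (2005), 449–474.

[SSV1] B. Shapiro, M. Shapiro and A. Vainshtein, *Connected components in the intersection of two open opposite Schubert cells in $SL_n(\mathbb R)/B$*, Internat. Math. Res. Notices (1997), no. 10, 469–493.

[SSV2] B. Shapiro, M. Shapiro and A. Vainshtein, *Skew-symmetric vanishing lattices and intersections of Schubert cells*, Internat. Math. Res. Notices (1998), no. 11, 563–588; arXiv:math/9802093.

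[SSVZ] B. Shapiro, M. Shapiro, A. Vainshtein and A. Zelevinsky, *Simply-laced Coxeter groups and groups generated by symplectic transvections*, Michigan Math. J. **48** (2000), 531–551; arXiv:math/9906203.
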